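\documentclass[onecolumn,12pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{Caching the Interference: Storage-Latency Tradeoff in MIMO Interference Networks of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caches in a wireless network are filled before the channel is known. This paper shows that they can nevertheless store the interference that the channel will produce. We study a network with $K_T$ transmitters of $M$ antennas and $K$ receivers of $N$ antennas, with normalized cache sizes $\mu_T$ and $\mu_R$. Files are written as polynomials whose variables stand for the future channel coefficients. For $\mu_T\ge 1/K_T$ this achieves the normalized delivery time (NDT) $(1-\mu_R)/\min\{N,K_TM\mu_R\}$, whatever the number of receivers. This NDT is exactly optimal when $\mu_R\ge N/(K_TM)$. For every $\mu_R>0$ it is optimal among linear receiver caches as $K\to\infty$. We also prove a lower bound that allows arbitrary intra-file coding. Our upper and lower bounds are within a factor of $2$ for all network sizes, antenna numbers and feasible cache sizes. For the $3\times3$ network they are within $3/2$, which improves the factor $3$ of Cao, Tao, Xu and Liu.
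\end{abstract}

\section{Introduction}
\subsection{Motivation}
Caching at the wireless edge shortens content delivery in several ways. A receiver need not download what it has stored, it can cancel interference caused by stored content, and transmitters that share content can cooperate. The standard schemes obtain these gains by storing plain file bits. A receiver then cancels an interfering signal only if it has stored every stream in that signal.

With many transmit antennas this wastes memory. A receiver with $N$ antennas observes only $N$ combinations of the streams, so these combinations are all that it needs. The difficulty is that they depend on the channel, which is unknown at placement. This work removes that difficulty and determines the effect on the storage-latency tradeoff.

\subsection{Related Works}
Coded caching was introduced for a shared link in \cite{mn}, and its optimal load is known within a factor of about $2$ \cite{yma}. Transmitter caches were studied in \cite{mn2,sts}. For single-antenna networks with caches at both sides, a gap of $13.5$ against unrestricted placement was proved in \cite{hnd} for $\mu_T\ge1/K_T$. Under intra-file coding, the gap in \cite{xu} is $2$ if $K_T\ge K$. If $K_T<K$, it is $12$ for $\mu_T\ge1/K_T$ and $(K_T+K-1)/K_T$ otherwise.

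Our starting point is the work of Cao, Tao, Xu and Liu \cite{cao}. For the $3\times3$ MIMO network they obtained an achievable NDT within a factor of $3$ of the optimum under intra-file coding. For larger networks their gap is unbounded, and they left this case open. Girgis \emph{et al.} \cite{girgis} later treated MIMO networks of any size and obtained a gap of $2$ among uncoded placements. Recent work on the MIMO broadcast channel with $A$ transmit antennas considers uncoded placement with one-shot zero forcing, where the sum degrees of freedom (DoF) is at most $N(K\mu_R+\lceil A/N\rceil)$ \cite{pda}. In the same normalization, our scheme achieves $K\min\{N,A\mu_R\}$.

We use the monomial signaling of asymptotic and real interference alignment \cite{cj,real}. That a channel acts on such signals by a fixed shift of the exponents was exploited for relaying in \cite{nw,sa}. Our receiver caches resemble the repair data of alignment-based storage codes \cite{msr}, and storage codes were connected to shared-link caching in \cite{cheng}. The new step is to use this shift structure to precompute channel-dependent signals at placement.

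\subsection{Our Contribution}
We work in the model of \cite{cao} with any numbers of nodes. The results are as follows.

$\bullet$ \emph{An achievable NDT}: We give two coded placements. In one, receivers store interference. In the other, transmitters store zero-forcing signals. Neither uses the channel or the demands at placement.

$\bullet$ \emph{Exact optimality}: With $\mu_R=N/(K_TM)$ and $\mu_T=1/K_T$, every receiver is served as fast as if it were alone. Uncoded placement needs $\mu_R\to1$ for this as $K$ grows. For smaller $\mu_R$ we determine the limit of the minimum NDT as $K\to\infty$ under linear receiver caches.

$\bullet$ \emph{A lower bound of the minimum NDT}: The bound allows arbitrary intra-file coding and covers $\mu_T<1/K_T$. It gives a gap of $2$ for every network and $3/2$ for the $3\times3$ network.

Notations: $[n]=\{1,\ldots,n\}$ and $(x)^+=\max\{x,0\}$. Logarithms have base $2$. $\mathbb{G}$ denotes the Gaussian integers. A set used as a subscript denotes the corresponding tuple.

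\section{System Model and Performance Metrics}
There are $K_T\ge1$ transmitters with $M$ antennas each and $K\ge2$ receivers with $N$ antennas each. Put
\[
A=K_TM,\qquad \bar N=\min\{N,A\}.
\]
In each channel use, receiver $j$ observes $\mathbf y_j=\bH_j\bx+\mathbf n_j$. Here $\bx\in\mathbb C^A$ stacks the transmitted signals, each transmitter has power at most $P$, and $\mathbf n_j$ is unit-variance white Gaussian noise. The entries of the $N\times A$ matrices $\bH_j$ are drawn independently from a density and stay constant during delivery.

The library has $L\ge K$ independent uniform files $W_1,\ldots,W_L$ of $F$ bits. For every $\ell$, transmitter $i$ stores a function $U_{i,\ell}$ of $W_\ell$, and receiver $j$ stores a function $V_{j,\ell}$ of $W_\ell$. Thus coding is allowed within a file but not across files. The caches $U_i=(U_{i,\ell})_\ell$ and $V_j=(V_{j,\ell})_\ell$ hold at most $\mu_TLF$ and $\mu_RLF$ bits. The caching functions may depend on $F$ and $P$, but not on the channel or the demands. The feasible cache sizes satisfy $\mu_R+K_T\mu_T\ge1$, and we exclude the trivial case $\mu_R=1$.

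At delivery, all nodes learn the channel and the demands $\mathbf d=(d_1,\ldots,d_K)$. Each transmitter maps its cache to a codeword of length $T$, which may depend on both. Receiver $j$ decodes $W_{d_j}$ from its observations and $V_j$. For almost every channel, the worst-case error probability must vanish as $F\to\infty$.

\textbf{Definition 1 \cite{sts}:} The NDT of a scheme is
\[
\tau=\lim_{P\to\infty}\limsup_{F\to\infty}\frac{\max_{\mathbf d}T}{F/\log P},
\]
and $\tau^*$ is the infimum of the achievable NDTs.

We use throughout the quantities
\begin{equation}
\alpha=1-\mu_R,\qquad \gamma=\min\{\mu_R,\ \mu_R+K_T\mu_T-1\},\qquad \theta=\frac{\gamma}{\alpha+\gamma}.
\end{equation}
Note that $\alpha+\gamma=\min\{1,K_T\mu_T\}$, and that $\gamma=\theta=\mu_R$ when $\mu_T\ge1/K_T$.

\textbf{Example 1.} Let $K_T=2$ and $M=N=1$, and scale the outputs so that receiver $j$ sees $x_1+h_jx_2$ plus noise. Write each file as two polynomials $w_1,w_2$ of large degree in $z_1,\ldots,z_K$, with the data as integer coefficients. Transmitter $i$ stores $w_i$, and receiver $j$ stores the polynomial $w_1+z_jw_2$. Each cache holds about half of the file.

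To serve receiver $k$, the transmitters evaluate its polynomials at $z_j=h_j$ for $j\ne k$ and at a dummy value $z_k=\zeta$. They add the signals for all $k$. Each receiver computes all its interference from its cache. Receiver $k$ also knows the value of $w_1+\zeta w_2$ for its own file, so it is left with $(h_k-\zeta)w_2$. It decodes the coefficients of $w_2$ at one DoF and then recovers $w_1$ from its cache. The NDT is $1/2$ for every $K$.

\section{Main Results}
\begin{theorem}[Upper Bound]\label{thm:upper}
For every network and all feasible cache sizes, $\tau^*\le\tau_u$, where
\begin{equation}\label{eq:lp}
\tau_u\triangleq\min_{\beta_a\ge0}\Big\{\sum_a\beta_a\tau_a:\ \sum_a\beta_a=1,\ \sum_a\beta_a\mu_{R,a}\le\mu_R,\ \sum_a\beta_a\mu_{T,a}\le\mu_T\Big\}
\end{equation}
and $a$ runs over the following points:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|c|c|c}
a&\mu_{R,a}&\mu_{T,a}&\tau_a\\\hline
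\mathsf C_t,\ 0\le t\le K&\frac{t\bar N}{KA}&\frac1{K_T}&\frac{K+1}{(t+1)\bar N}-\frac1A\\
\mathsf X_t,\ 0\le t<K&\frac tK&\frac1{K_T}&\big(1-\frac tK\big)\big(\frac1{\bar N}+\frac{K-t-1}{(t+1)A}\big)\\
\mathsf Z,\ \text{if }A\ge KN&0&\frac{M}{A-(K-1)N}&\frac1N\\
\mathsf B&0&1&\max\{\frac1N,\frac KA\}\\
\mathsf O&1&0&0
\end{array}
\]
In particular, if $\gamma>0$, then
\begin{equation}\label{eq:closed}
\tau_u\le\frac{1-\mu_R}{\min\{N,A\theta\}}.
\end{equation}
\end{theorem}

\textbf{Remark 1:} The new points are $\mathsf C_t$ and $\mathsf Z$. The points $\mathsf X_t$ come from the X-multicast scheme of \cite{hnd,xu}; for multi-antenna versions see \cite{girgis} and, when $t=0$, \cite{sun,zw}. We reprove them to cover constant complex channels. At $\mu_R=N/A<1$ and $K\to\infty$, the point $\mathsf C_K$ improves on them by the factor $2-N/A$. For the $3\times3$ network, the points of \cite[Theorem 1]{cao} are better at some parameters and can be appended to the list. None of the results below needs them.

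\begin{theorem}[Lower Bound]\label{thm:lower}
For all integers $0\le i\le K_T$ and $0\le j\le K$, not both zero,
\begin{equation}\label{eq:lower}
\tau^*\ge\frac{j\alpha+\sum_{k=j}^{K-1}\big(\alpha-k\gamma-(K_T-i)\mu_T\big)^+}{\max\{iM,jN\}}.
\end{equation}
If $K\ge3$, then also
\begin{equation}\label{eq:lower3}
\tau^*\ge\frac{5\alpha-\gamma}{3A}.
\end{equation}
We denote the largest of these bounds by $\tau_l$.
\end{theorem}

\begin{corollary}[Optimality]\label{cor:opt}
We have $\tau^*=\tau_u=\tau_l$ in the following cases.
\begin{enumerate}
\item If $\mu_R\ge N/A$ and $\mu_R+(K_T-\frac NM)\mu_T\ge1$, then $\tau^*=\alpha/N$.
\item If $A\ge KN$, $\mu_R+(K_T-\frac NM)\mu_T\ge1$ and $(K-1)\mu_R+(K_T-(K-1)\frac NM)\mu_T\ge1$, then $\tau^*=\alpha/N$.
\item If $\mu_R+K_T\mu_T=1$ and $N/M\in[K_T]$, then $\tau^*=\alpha\big(\frac1N+\frac{K-1}A\big)$.
\item If $K=3$ and $N\ge A$, then $\tau^*=\frac1A\max\{3\alpha-3\gamma,\frac{5\alpha-\gamma}3,\alpha\}$ at all feasible cache sizes.
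\end{enumerate}
\end{corollary}

\textbf{Remark 2:} For the $3\times3$ network with $M=N$, optimality is shown in \cite{cao} for $\mu_R+\mu_T\ge1$. Case 2 enlarges this region to $\mu_R+2\mu_T\ge1$, $2\mu_R+\mu_T\ge1$. At its corner $(\frac13,\frac13)$, the NDT falls from $\frac7{9N}$ to the optimal $\frac2{3N}$. For $\mu_R=0$, $M=N$ and $K_T\ge K$, case 2 and \eqref{eq:lower} with $i=j=K-1$ show that $\tau^*=1/N$ if and only if $\mu_T\ge1/(K_T-K+1)$. The corresponding sufficient condition in \cite{xu} is $\mu_T\ge K/K_T$.

\begin{corollary}[Multiplicative Gap]\label{cor:gap}
For every network and all feasible cache sizes, $\tau_u\le2\tau_l$. If $K_T=K=3$, then $\tau_u\le\frac32\tau_l$.
\end{corollary}

The next statement shows that coding the caches is necessary, whatever delivery scheme is used.

\begin{proposition}[Uncoded Placement]\label{prop:uncoded}
Suppose that every cache stores a subset of the file bits. Then the NDT $\alpha/N$ can be approached only if $\mu_R\ge1-\lceil A/N\rceil/K$. In the $3\times3$ network with $M=N$ and $\mu_R=\mu_T=\frac13$, the NDT is at least $\frac7{9N}$.
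\end{proposition}

Sections IV and V prove Theorem~\ref{thm:upper}, and Section VI proves the other statements above. Section VII shows that \eqref{eq:closed} is asymptotically exact for linear receiver caches when $\mu_T\ge1/K_T$.

\section{Caching and Delivery Scheme}
This section achieves each point of Theorem~\ref{thm:upper}. The point $\mathsf O$ is trivial. By switching off receive antennas we may assume $N=\bar N\le A$. Repeated demands are served as if they were distinct.

\subsection{Polynomial Signaling and Decoding}
Let $\bE(\xi)$ be a matrix with $n$ columns whose entries are polynomials over $\mathbb G$ in complex variables $\xi$. For a subspace $\cW\subseteq\mathbb C^n$, let $\rk(\bE|\cW)$ be the maximum over $\xi$ of $\dim\bE(\xi)\cW$. It is attained for generic $\xi$. We say that $\bE$ has \emph{load} at most $\kappa$ if
\[
\dim\cW\le\kappa\,\rk(\bE|\cW)\quad\text{for every subspace }\cW\subseteq\mathbb C^n.
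\]
The load controls the minimum distance of an integer constellation.

\begin{lemma}\label{lem:distance}
If $\bE$ has load at most $\kappa$, then for almost every $\xi$ and every $\eta>0$ there is $c>0$ such that $\|\bE(\xi)\bv\|\ge c\|\bv\|^{1-\kappa-\eta}$ for all nonzero $\bv\in\mathbb G^n$.
\end{lemma}
\emph{Proof}: See Appendix A.

\begin{lemma}\label{lem:load}
(a) If $\bE_g$ has load at most $\kappa_g$ and the $\omega_g$ are new variables, then $(\bv_g)_g\mapsto\sum_g\omega_g\bE_g\bv_g$ has load at most $\sum_g\kappa_g$.

(b) Consider vectors of polynomials whose entries are spanned by $p$ given monomials. The map from the coefficients to the value at $\xi$ has load at most $p$.

(c) Let $\bH$ be a matrix of variables, with $N$ rows, that do not occur in $\bE$. Then $\rk(\bH\bE|\cW)=\min\{N,\rk(\bE|\cW)\}$. Hence, if $\bE$ has load at most $\kappa$, then $\bH\bE$ has load at most $\max\{\kappa,n/N\}$.
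\end{lemma}
\begin{IEEEproof}
(a) Let $\cW_g$ be the projection of $\cW$ on the $g$-th summand. Then $\dim\cW\le\sum_g\kappa_g\rk(\bE_g|\cW_g)$. Setting $\omega$ to a unit vector shows that each rank on the right is at most the rank of the whole map on $\cW$.

(b) Take a basis of $\cW$ as the columns of a polynomial matrix. Its generic rank $r$ is its rank over the rational functions, so some $r$ rows generate all the others. An element of $\cW$ is determined by those $r$ entries, and $\dim\cW\le pr$.

(c) A generic matrix with $N$ rows has rank $\min\{N,r\}$ on a fixed space of dimension $r$.
\end{IEEEproof}

All the polynomial schemes use the following signaling. Let $b=\lceil\sqrt{\log P}\rceil$. A \emph{digit} is a Gaussian integer with real and imaginary parts in $\{0,\ldots,2^b-1\}$. A \emph{block} is a vector of polynomials of degree at most $D$ whose coefficients are digits. We write $p$ for the number of monomials of degree at most $D$ in the variables in use. We let $F$, then $P$, then $D$ tend to infinity. Raising the degree by a constant multiplies $p$ by $1+o(1)$. A coded cache stores a fixed $\mathbb G$-linear function of each block, at a cost of $2b+O(1)$ bits per coefficient.

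At delivery, $m$ blocks $\bw_0,\ldots,\bw_{m-1}$ of the same subfile are merged into $\sum_u2^{bu}\bw_u$. By linearity the caches merge in the same way. The coefficients now have size $O(Q)$ with $Q=2^{bm}$, and the evaluated signals are scaled by a constant times $\sqrt P/Q$.

Suppose that, after a receiver uses its cache, its candidate signals differ by vectors $\bE(\xi)\bv$ with $\bv\in\mathbb G^n\setminus\{0\}$ and $\|\bv\|=O(Q)$, where $\bE$ has load at most $\kappa$. By Lemma~\ref{lem:distance}, the scaled minimum distance is at least a constant times $\sqrt P\,Q^{-\kappa-\eta}$. This tends to infinity if $m=\lfloor\log P/(2b(\kappa+2\eta))\rfloor$. The variables $\xi$ consist of the channel and some auxiliary parameters. By Fubini's theorem, suitable auxiliary values exist for almost every channel.

Letting $\eta\to0$, a transmission of load $\kappa$ thus costs $2b\kappa/\log P$ channel uses per unmerged block. If delivery proceeds in identical rounds, then
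\begin{equation}\label{eq:count}
\tau=\frac{\text{sum of the loads in one round}}{\text{number of digits of each requested file in one round}}.
\end{equation}
We omit merging and scaling from now on.

At a fixed $P$, a small fraction of the rounds is decoded wrongly, and this fraction vanishes as $P\to\infty$. To remove these errors, each transmitter sends to each receiver, by time division, parity checks of what it stores about the requested file. The receiver uses them to correct its estimate of those stored data, which together determine the data being delivered. By the Gilbert--Varshamov bound $o(F)$ parity bits suffice. The error probability then vanishes as $F\to\infty$, and \eqref{eq:count} is unchanged.

\subsection{Delivery of Subfiles Whose Interference Is Cached at the Receivers}
We achieve $\mathsf C_t$. Let $\bZ_1,\ldots,\bZ_K$ be $N\times A$ matrices of formal variables. Split each file into $\binom Kt$ equal subfiles, indexed by the sets $\cT\subseteq[K]$ of size $t$. A block of subfile $\cT$ is a vector $\bw(\bZ_\cT)$ of $A$ polynomials in the entries of $\bZ_j$, $j\in\cT$.

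Each transmitter stores the $M$ entries of $\bw$ that belong to its antennas. Each receiver $j\in\cT$ stores the $N$ polynomials
\begin{equation}\label{eq:cache}
\bZ_j\bw(\bZ_\cT).
\end{equation}
The cache sizes are $\mu_T=1/K_T$ and $\mu_R=(1+o(1))\frac tK\frac NA$.

One round delivers $N$ blocks of each subfile. Write $\bw_{k,\cT,c}$, $c\in[N]$, for those requested by receiver $k$. There are two phases.

\emph{Phase I: subfiles with $k\notin\cT$.} For each $\cS\subseteq[K]$ of size $t+1$ and each $c\in[N]$, transmit
\[
\bx=\sum_{k\in\cS}\bw_{k,\cS\setminus k,c}(\bH_{\cS\setminus k}).
\]
At receiver $j\in\cS$, the term for $k\ne j$ arrives as the value of a polynomial vector \eqref{eq:cache} in its cache, and is subtracted. What remains is $\bH_j\bw_{j,\cS\setminus j,c}(\bH_{\cS\setminus j})$. By Lemma~\ref{lem:load}(b) and (c), the load is at most $Ap/N$.

\emph{Phase II: subfiles with $k\in\cT$.} Let $\mathcal N_k$ be the space of vectors $\bv(\bZ_\cT)$ of degree at most $D$ with $\bZ_k\bv=0$ identically. Two blocks that give the same cache at receiver $k$ differ by an element of $\mathcal N_k$. If $A=N$, then $\mathcal N_k=0$ and nothing needs to be sent.

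Otherwise, choose auxiliary $N\times A$ matrices $\Xi_1,\ldots,\Xi_N$ and scalars $\omega_1,\ldots,\omega_N$. For each $\cT$, transmit
\[
\bx=\sum_{k\in\cT}\sum_{c=1}^N\omega_c\,\bw_{k,\cT,c}(\bH_{\cT\setminus k},\Xi_c),
\]
where $\Xi_c$ is substituted for $\bZ_k$. Again each receiver $j\in\cT$ subtracts all terms with $k\neq j$. The remaining signal is governed by the next lemma. To apply Lemma~\ref{lem:distance} to it, we use a basis of the lattice of vectors in $\mathcal N_k$ with coefficients in $\mathbb G$.

\begin{lemma}\label{lem:phase2}
If $A>N$, the map $(\bv_c)_{c\in[N]}\mapsto\bH_k\sum_c\omega_c\bv_c(\bH_{\cT\setminus k},\Xi_c)$ on $\mathcal N_k^N$ has load at most $(A-N)p$.
\end{lemma}
\emph{Proof}: See Appendix B.

By \eqref{eq:count}, the NDT is at most
\[
\frac{\binom K{t+1}Ap+\binom Kt(A-N)p}{\binom KtNAp}=\frac{K+1}{(t+1)N}-\frac1A .
\]

\subsection{Delivery of Subfiles Cached Uncoded at the Receivers}
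We achieve $\mathsf X_t$. As in \cite{mn}, subfile $W_{\ell,\cT}$ with $|\cT|=t$ is stored in full by the receivers in $\cT$. It is also cut into $A$ equal pieces, one for each transmit antenna, and each transmitter stores its own pieces.

For $|\cS|=t+1$, the transmitters form $\bigoplus_{k\in\cS}W_{d_k,\cS\setminus k}$ piece by piece. They read it as blocks $\bw_\cS$ of $A$ polynomials in $\bZ_j$, $j\notin\cS$, and send
\[
\bx=\sum_\cS\omega_\cS\bw_\cS(\bH_{[K]\setminus\cS})
\]
with auxiliary scalars $\omega_\cS$. At receiver $k$, each of the $\binom{K-1}t$ terms with $k\in\cS$ has load at most $Ap/N$. For each of the other $\binom{K-1}{t+1}$ terms, the receiver takes the coefficients of $\bZ_k\bw_\cS$ as the unknowns, which gives load at most $(1+o(1))p$. These loads add by Lemma~\ref{lem:load}(a). From the decoded sums and its cache, the receiver obtains its file. A round covers $\binom KtAp$ digits of each file, so the NDT tends to
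\[
\frac{\binom{K-1}tA/N+\binom{K-1}{t+1}}{\binom KtA}=\Big(1-\frac tK\Big)\Big(\frac1N+\frac{K-t-1}{(t+1)A}\Big).
\]

\subsection{Delivery of Subfiles Cached Only at the Transmitters}
At $\mathsf B$ the transmitters cooperate fully. Ordinary zero forcing with time sharing gives $\min\{N,A/K\}$ DoF per user.

For $\mathsf Z$, let $r=A-(K-1)N\ge N$. Take a $(K-1)N\times A$ matrix of variables $\bZ=[\bZ',\bZ'']$ with $\bZ'$ square, and put
\[
\mathbf G(\bZ)=\begin{bmatrix}-\operatorname{adj}(\bZ')\bZ''\\ \det(\bZ')\,\mathbf I_r\end{bmatrix}.
\]
Then $\bZ\mathbf G(\bZ)=0$, and $\mathbf G$ is generically injective. A block is a vector $\bw(\bZ)$ of $r$ polynomials. Each transmitter stores its $M$ entries of $\mathbf G\bw$, so $\mu_T=(1+o(1))M/r$.

The transmitters send $\sum_k(\mathbf G\bw_k)(\bH_{[K]\setminus k})$, where $\bw_k$ is requested by receiver $k$ and the channels of the other receivers are stacked in place of $\bZ$. Receiver $k$ sees only its own term. By Lemma~\ref{lem:load}(b) and (c) the load is at most $rp/N$, so the NDT is $1/N$.

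Finally, $\mathsf C_t$ with $t\ge1$ exceeds its receiver memory, and $\mathsf Z$ its transmitter memory, by a factor $1+o(1)$. We remove the excess by serving a vanishing fraction of each file with $\mathsf X_0$. That point uses strictly less of the memory in question and no more of the other.

\section{Optimization by Memory Sharing}
Applying the scheme of point $a$ to a fraction $\beta_a$ of every file gives $\tau^*\le\tau_u$. It is convenient to eliminate $\mathsf O$. Nonnegative weights on the other points extend to a feasible solution of \eqref{eq:lp} whenever
\begin{equation}\label{eq:cone}
\sum_a\beta_a(1-\mu_{R,a})=\alpha,\qquad\sum_a\beta_a\mu_{R,a}\le\mu_R,\qquad\sum_a\beta_a\mu_{T,a}\le\mu_T.
\end{equation}
Indeed, their total is at most $1$, and giving the rest to $\mathsf O$ uses receiver memory exactly $1-\alpha$. If only points $\mathsf C_t$ and $\mathsf X_t$ are used, both inequalities follow from $\sum_a\beta_a\mu_{R,a}\le\gamma$, because $\alpha+\gamma\le K_T\mu_T$.

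To prove \eqref{eq:closed}, let $\theta'=\min\{\theta,\bar N/A\}$ and $s=KA\theta'/\bar N\in(0,K]$. Choose the integer $t$ with $t<s\le t+1$. Mix $\mathsf C_t$ and $\mathsf C_{t+1}$ in the proportions $t+1-s$ and $s-t$. The mixture has receiver memory $\theta'$ and NDT
\[
\frac{(K+1)(2t+2-s)}{(t+1)(t+2)\bar N}-\frac1A\le\frac K{s\bar N}-\frac1A=\frac{1-\theta'}{A\theta'},
\]
where we used $s(2t+2-s)\le(t+1)^2$ and $t+1\le K$. Give the mixture the weight $\alpha/(1-\theta')$. Then the equality in \eqref{eq:cone} holds, and $\sum_a\beta_a\mu_{R,a}=\alpha\theta'/(1-\theta')\le\gamma$. The NDT is at most $\alpha/(A\theta')=\alpha/\min\{N,A\theta\}$. This completes the proof of Theorem~\ref{thm:upper}.

For later use, let $K=3$ and $\epsilon=\gamma/\alpha$. The points $\mathsf X_0,\mathsf X_1,\mathsf X_2$ have $\mu_{R,a}/(1-\mu_{R,a})=0,\frac12,2$. Mixing consecutive ones gives
\begin{equation}\label{eq:three}
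\frac{\tau_u}{\alpha}\le\frac1{\bar N}+\frac1A\Big(\max\Big\{3-3\epsilon,\frac{5-\epsilon}3,1\Big\}-1\Big).
\end{equation}

\section{Converse and Multiplicative Gap}
\subsection{Converse}
The proof combines the signal reconstruction argument of \cite{sts,xu} with a chain of decoders, as in shared-link converses \cite{yma}. A resampling of the receiver caches lets us replace $\mu_R$ by $\gamma$. A similar correction was obtained in \cite{xu} for uncoded placement only.

Fix a scheme with finite NDT $\tau$ and a channel whose square submatrices are invertible. Pad $T$ to its worst-case value. Draw the demand uniformly among those with distinct entries, and renumber the files so that receiver $k$ requests $W_k$. Each $W_k$ is then a uniformly chosen file of the library.

All information quantities below are conditioned on the demand and on all variables of the unrequested files, and are divided by $F$. We omit terms that vanish as $F\to\infty$ and then $P\to\infty$. These include the Fano terms and $O(T)/F$. Let $Y_k$ be the sequence observed by receiver $k$, and $Y=Y_{[K]}$. In these units, $n$ receive antennas carry at most $n\tau$, and $Y$ carries at most $A\tau$.

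Let $S_k=(U_{1,k},\ldots,U_{K_T,k})$ and $S=S_{[K]}$. The channel input is a function of $S$. Every receiver must be able to decode every file, and the files are independent. Hence $H(W_k|S_k,V_{j,k})=0$ for all $j,k$, which gives
\begin{equation}\label{eq:basic}
H(S_k|V_{j,k})\ge\alpha,\qquad I(S_k;V_{j,k})\le\min\{\mu_R,K_T\mu_T-\alpha\}=\gamma.
\end{equation}

Now resample the $V_{j,k}$ independently given $S$, each from its original conditional law given $S_k$. The law of $(S,V_j,Y_j)$ does not change. So \eqref{eq:basic} still holds, and receiver $j$ still decodes $S_j$. Conditional independence gives two facts, for any collection $C$ of cache variables:
\begin{itemize}
\item[(F1)] enlarging $C$ cannot increase $I(S;Y_k|C)$ or $I(S;Y|C)$;
\item[(F2)] $I(S;V_{j,k}|C)\le I(S_k;V_{j,k})\le\gamma$.
\end{itemize}

\emph{Step 1: reconstruction.} Fix $(i,j)$ and put $\Omega=(S_{[j]},V_{[j]},U_{i+1},\ldots,U_{K_T})$. For $k\le j$, decodability and (F1) give
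\[
N\tau\ge I(S;Y_k|V_k)\ge\alpha+I(S;Y_k|S_k,V_k)\ge\alpha+I(S;Y_k|\Omega).
\]
Add $(iM-jN)^+$ fictitious antennas with independent noise and output $\tilde Y$. Choose them so that the channel from the first $i$ transmitters to $(Y_{[j]},\tilde Y)$ is injective. Given $\Omega$, these outputs determine the whole input up to noise of bounded variance, so $I(S;Y|Y_{[j]},\tilde Y,\Omega)=0$. The outputs are independent given $S$. Summing the bounds for all of them yields
\begin{equation}\label{eq:step1}
\max\{iM,jN\}\,\tau\ge j\alpha+I(S;Y_{[j]},\tilde Y|\Omega)\ge j\alpha+I(S;Y|\Omega).
\end{equation}

\emph{Step 2: the remaining receivers.} For $k>j$, let $C_k=(\Omega,S_{k+1},\ldots,S_K)$. By \eqref{eq:basic}, (F2) and the independence of the files,
\[
H(S_k|C_k,V_k)\ge\alpha-j\gamma-(K_T-i)\mu_T.
\]
Since receiver $k$ decodes $S_k$,
\begin{align*}
H(S_k|C_k,V_k)&\le I(S_k,V_k;Y|C_k)\\
&\le I(S_k;Y|C_k)+I(V_k;S|C_k,S_k)\\
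&\le I(S_k;Y|C_k)+(k-1-j)\gamma.
\end{align*}
The last line uses (F2) and the fact that only $S_{j+1},\ldots,S_{k-1}$ remain unknown. Thus
\[
I(S_k;Y|C_k)\ge\big(\alpha-(k-1)\gamma-(K_T-i)\mu_T\big)^+.
\]
The left sides sum over $k>j$ to $I(S;Y|\Omega)$. With \eqref{eq:step1}, this proves \eqref{eq:lower}.

\emph{Step 3: proof of \eqref{eq:lower3}.} Put $\delta=A\tau-\alpha$. As in Step 1, $I(S;Y|S_j,V_j)\le\delta$ for each $j$. Decoding at receiver $3$ then gives
\[
H(S_3|V_{1,3},V_{3,3})\le I(S;Y|S_1,V_1,V_3)\le\delta.
\]
Since files $2$ and $3$ are both uniformly chosen, also $H(S_2|V_{1,2},V_{3,2})\le\delta$. By conditional independence,
\[
I(V_{1,2};V_{3,2})=I(S_2;V_{1,2})-I(S_2;V_{1,2}|V_{3,2})\le\gamma-\alpha+\delta.
\]
Let $C=S_{[K]\setminus2}$. For $j=1,3$ we have $I(S;Y|C,V_{j,2})=I(S;Y|C,V_j)\le\delta$. Decoding at receiver $2$ now gives
\[
\alpha\le I(S;Y|C)\le I(V_{1,2};Y|C)+\delta\le I(V_{1,2};V_{3,2})+2\delta\le\gamma-\alpha+3\delta.
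\]
This is \eqref{eq:lower3}, and Theorem~\ref{thm:lower} is proved.

\subsection{Optimality}
\begin{IEEEproof}[Proof of Corollary~\ref{cor:opt}]
The pair $(i,j)=(0,1)$ gives $\tau_l\ge\alpha/N$. The conditions of case 1 imply $\theta\ge N/A$, so \eqref{eq:closed} meets this bound.

In case 2, let $r=A-(K-1)N$, $x=\min\{\mu_R/N,\mu_T/M\}$ and $y=\mu_T/M-x$. Give weight $xA$ to $\mathsf C_K$ and $yr$ to $\mathsf Z$. Both inequalities in \eqref{eq:cone} hold, and the hypotheses give
\[
\sum_a\beta_a(1-\mu_{R,a})=r\mu_T/M+(K-2)Nx\ge\alpha.
\]
Scale the weights down to obtain equality. Both points have $\tau_a=(1-\mu_{R,a})/N$, so the NDT is $\alpha/N$.

In case 3, weight $\alpha$ on $\mathsf X_0$ meets \eqref{eq:lower} with $(i,j)=(N/M,1)$. In case 4, \eqref{eq:three} meets the larger of \eqref{eq:lower3} and \eqref{eq:lower} with $(i,j)=(K_T,0)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:uncoded}]
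Step 1 also holds for the original caches, with the files $W_k$ in place of the $S_k$. Using the decoder of receiver $j+1$, it gives
\[
\max\{iM,jN\}\,\tau\ge j\alpha+H(W_{j+1}|V_{[j+1]},U_{i+1},\ldots,U_{K_T}).
\]
For uncoded placement, the last term is the fraction of library bits missing from all the listed caches. We average it over the labelings of the nodes.

For the first claim, take $i=K_T$ and $j=\lceil A/N\rceil$, which we may assume is less than $K$. If $\tau$ approaches $\alpha/N$, all but a vanishing fraction of the bits must be stored by at least $K-j$ receivers. Hence $K\mu_R\ge K-j$.

For the second claim, take $i=j=1$. Consider a bit stored at $r$ receivers and $n$ transmitters. Apart from a vanishing fraction of the bits, $n=0$ forces $r=3$. The bit is counted with probability $\frac13$ if $(r,n)=(0,1)$ and $\frac19$ if $(r,n)=(1,1)$. In all cases the probability is therefore at least $(6-2r-3n)/9$. Both $r$ and $n$ have average at most $1$, so $N\tau\ge\frac23+\frac19$.
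\end{IEEEproof}

\subsection{Multiplicative Gap}
We prove Corollary~\ref{cor:gap}. Let $\epsilon=\gamma/\alpha$ and $q=A/\bar N$. Let $g(\epsilon)$ be the minimum of $A\sum_a\beta_a\tau_a$ over nonnegative weights on the points $\mathsf C_t,\mathsf X_t$ with $\sum_a\beta_a(1-\mu_{R,a})=1$ and $\sum_a\beta_a\mu_{R,a}\le\epsilon$. The function $g$ is convex and nonincreasing. Section V and the point $\mathsf X_0$ give
\[
A\tau_u/\alpha\le g(\epsilon),\qquad g(\epsilon)\le\max\{q,1+1/\epsilon\},\qquad g(0)\le q+K-1.
\]
The pairs $(0,1)$ and $(K_T,0)$ in \eqref{eq:lower} give
\[
A\tau_l/\alpha\ge\max\{q,h(\epsilon)\},\qquad h(\epsilon)\triangleq\sum_{k=0}^{K-1}(1-k\epsilon)^+.
\]
If $\epsilon\ge1/K$, the trapezoidal bound for a convex function gives $h(\epsilon)\ge\frac12+\frac1{2\epsilon}$, so the gap is at most $2$.

On $[0,1/K]$ the function $h$ is affine, with end values $K$ and $(K+1)/2$. If $q\le K+1$, then $g\le2h$ at both ends, and hence throughout by convexity. If $q>K+1$, then $g\le g(0)\le2q$. Thus $\tau_u\le2\tau_l$ in all cases.

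Now let $K_T=K=3$. Put $\nu=\bar N/M\le3$, $u=M\tau_u/\alpha$ and $l=M\tau_l/\alpha$, so that $l\ge1/\nu$. If $\epsilon\ge\frac12$, then \eqref{eq:three} gives $u\le\frac1\nu+\frac16\le\frac32l$. So assume $\epsilon<\frac12$, where \eqref{eq:three} reads
\[
u\le\frac1\nu+\frac23-\epsilon .
\]

\emph{Case 1: $\nu\le\frac34$.} Here $u\le(1+\frac{2\nu}3)\,l\le\frac32l$.

\emph{Case 2: $\nu\ge\frac32$.} The pair $(3,0)$ gives $l\ge1-\epsilon$. Hence $u\le l+\frac1\nu-\frac13\le(2-\frac\nu3)\,l\le\frac32l$.

\emph{Case 3: $\frac65\le\nu\le\frac32$.} The pair $(3,2)$ gives $l\ge1-\frac23\epsilon$, while $u\le\frac32-\epsilon$.

\emph{Case 4: $\frac34\le\nu\le\frac65$.} Let $m=\mu_T/\alpha\ge(1+\epsilon)/3$ and $\beta=\min\{1-2\epsilon,(3m-1-\epsilon)/2\}$. Give $\mathsf X_1$, $\mathsf B$ and $\mathsf X_0$ the weights $3\epsilon\alpha$, $\beta\alpha$ and $(1-2\epsilon-\beta)\alpha$. These satisfy \eqref{eq:cone}. If $\beta=1-2\epsilon$, then $u\le\max\{\frac1\nu+\frac16,1\}\le\frac32l$. Otherwise $m=(1+\epsilon+2\beta)/3$, and the pair $(2,2)$ gives
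\[
l\ge\frac{8-7\epsilon-2\beta}{6\max\{1,\nu\}}.
\]
In this range $M(\tau_{\mathsf X_0}-\tau_{\mathsf B})\ge\frac12$. Therefore
\[
u\le\frac1\nu+\frac23-\epsilon-\frac\beta2
\le\frac{8-7\epsilon-2\beta}7+\frac1\nu-\frac{10}{21}
\le\Big(\frac67\max\{1,\nu\}+1-\frac{10\nu}{21}\Big)l .
\]
The last factor is convex in $\nu$. It equals $\frac32$ at $\nu=\frac34$ and $\frac{51}{35}$ at $\nu=\frac65$. This completes the proof.

\section{Extension to a Large Number of Receivers}
Call the receiver caches \emph{linear} if the alphabet of each file can be identified with a finite abelian group so that $V_{j,\ell}$ consists of a homomorphic image of $W_\ell$ and $o(F)$ further bits. The transmitter caches and the delivery scheme remain arbitrary. Let $\tau^*_{\rm lin}$ be the minimum NDT in this class.

The class contains uncoded placement and all binary linear intra-file codes. It also contains our schemes. The residues of the coefficients of \eqref{eq:cache} modulo $2^b$ form a homomorphic image of the file, and the quotients take $O(F/b)$ bits.

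\begin{theorem}[Large Networks]\label{thm:large}
For $0<\mu_R<1$ there is a constant $c$, depending only on $\mu_R$, such that for all $K_T,K,M,N$ and all $\mu_T\ge1/K_T$,
\[
\big(1-cK^{-1/3}\big)\frac{1-\mu_R}{\min\{N,K_TM\mu_R\}}\le\tau^*_{\rm lin}\le\frac{1-\mu_R}{\min\{N,K_TM\mu_R\}}.
\]
\end{theorem}

The proof cuts each file into layers of nearly constant caching density, in the manner of a Harder--Narasimhan filtration. Consider one file $W$, uniform on a group $G$, with receiver homomorphisms $\pi_j$. For a subgroup $B$, put
\[
\Phi_\lambda(B)=\frac1K\sum_{j=1}^K\log|\pi_jB|-\lambda\log|B|.
\]
Fix an integer $J\ge1$ and let $\lambda_s=s/J$. Set $B_J=G$ and $B_0=0$, which minimize $\Phi_1$ and $\Phi_0$ respectively. For $s=J-1,\ldots,1$, let $B_s$ minimize $\Phi_{\lambda_s}$ among the subgroups of $B_{s+1}$. Write
\[
W^s=W\bmod B_s,\qquad V_j^s=\pi_jW\bmod\pi_jB_s.
\]

\begin{lemma}\label{lem:bl}
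For $s\in[J]$ and every random variable $Z$,
\[
\frac1K\sum_{j=1}^KI(Z;V_j^{s-1}|W^s)\le\lambda_sI(Z;W^{s-1}|W^s).
\]
\end{lemma}
\emph{Proof}: See Appendix C.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:large}]
The upper bound is \eqref{eq:closed}. Since $\tau\ge\alpha/N$, it suffices to prove $A\tau\ge(1-cK^{-1/3})(1/\mu_R-1)$. We use the random demand and the units of Section VI-A, with the original caches. The $o(F)$ further bits contribute only omitted terms.

Let $f_s$ and $v_s$ be the averages over the library of $\log|B_s/B_{s-1}|$ and $\frac1K\sum_j\log|\pi_jB_s/\pi_jB_{s-1}|$, divided by $F$. The minimality of $B_{s-1}$ and $B_s$ and the cache constraint give
\begin{equation}\label{eq:layers}
\lambda_{s-1}f_s\le v_s\le\lambda_sf_s,\qquad\sum_sf_s=1,\qquad\sum_sv_s\le\mu_R.
\end{equation}

Fix $1\le n<K$ and a set $\cT\subset[K]$ of $n$ requested files. Put
\[
r_u(\cT)=I(Y;W_\cT^{u-1}|W_\cT^u,W_{\cT^c}),
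\]
so that $\sum_{u=1}^Jr_u(\cT)\le A\tau$. For each file, given $W^u$, the variable $V_j^{u-1}$ is uniform on the cosets contained in $V_j^u$. It is therefore independent of $W^u$ given $V_j^u$. The chain rule over the layers yields
\[
I(Y;\pi_jW_\cT|W_\cT^s,W_{\cT^c})\le\sum_{u=1}^sI(Y;V_{j,\cT}^{u-1}|W_\cT^u,W_{\cT^c}).
\]
The $u$-th term is at most $\sum_{k\in\cT}I(Z_k;V_{j,k}^{u-1}|W_k^u)$, where
\[
Z_k=\big(Y,W_{\cT^c},W^u_{\cT\setminus k},W^{u-1}_{\cT\cap[k-1]}\big).
\]
The variable $Z_k$ does not depend on $j$. Also, $\sum_{k\in\cT}I(Z_k;W_k^{u-1}|W_k^u)=r_u(\cT)$ by the independence of the files. Lemma~\ref{lem:bl} thus gives
\begin{equation}\label{eq:overlap}
\frac1K\sum_{j=1}^KI(Y;\pi_jW_\cT|W_\cT^s,W_{\cT^c})\le\sum_{u=1}^s\lambda_ur_u(\cT).
\end{equation}

For $j\notin\cT$ and $\cS=\cT\cup\{j\}$, decoding at receiver $j$ gives
\begin{align*}
H(W_j|\pi_jW_j,W_j^s)&\le I(W_j,\pi_jW_\cT;Y|W_\cS^s,W_{\cS^c})\\
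&=I(W_j;Y|W_\cS^s,W_{\cS^c})+I(\pi_jW_\cT;Y|W_\cT^s,W_{\cT^c}).
\end{align*}
Average over all such pairs $(\cT,j)$, and let $r_u$ be the average of $r_u(\cT)$. For fixed $\cS$, the first terms on the right sum over $j\in\cS$ to at most $A\tau$, by independence. With \eqref{eq:overlap} we obtain
\[
\sum_{u=1}^s(f_u-v_u)\le\frac{A\tau}{n+1}+\frac K{K-n}\sum_{u=1}^s\lambda_ur_u,\qquad s\in[J].
\]
Multiply the $s$-th inequality by $\lambda_s^{-1}-\lambda_{s+1}^{-1}$, reading $\lambda_{J+1}^{-1}$ as $0$, and sum. This gives
\[
\sum_{u=1}^J\frac{f_u-v_u}{\lambda_u}\le\Big(\frac J{n+1}+\frac K{K-n}\Big)A\tau.
\]
By \eqref{eq:layers}, $\sum_uv_u/\lambda_u\le1$ and $\sum_u\lambda_uf_u\le\mu_R+1/J$. By the Cauchy--Schwarz inequality, the left side is then at least $1/(\mu_R+1/J)-1$. The choice $J=\lceil K^{1/3}\rceil$ and $n=\lfloor K^{2/3}\rfloor$ finishes the proof.
\end{IEEEproof}

\section{Conclusion}
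Writing files as polynomials in the unknown channel lets receivers cache interference and lets transmitters cache zero-forcing signals. This removes all interference at a receiver cache size that does not depend on the number of receivers. Together with the converse, it determines the minimum NDT exactly in the regions of Corollary~\ref{cor:opt}, within $3/2$ for the $3\times3$ network, and within $2$ in general.

The exact tradeoff at all cache sizes remains open, as does the converse of Theorem~\ref{thm:large} for nonlinear receiver caches. Unlike the finite-extension schemes of \cite{cao}, ours are asymptotic and need very large files and power. We make no claim about their performance at moderate signal-to-noise ratio.

\section*{Appendix A: Proof of Lemma~\ref{lem:distance}}
We use the following case of the nondivergence theorem of Kleinbock and Margulis \cite[Theorem 5.2 and Section 3]{km}.

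\emph{Let $\mathcal B\subset\mathbb R^d$ be a ball. Let $\mathbf M(x)$ be a real matrix with $n'$ columns, injective for every $x$, whose entries are polynomials of degree at most $D'$. Let $0<\rho\le1$, and suppose that $\sup_{x\in\mathcal B}\operatorname{covol}(\mathbf M(x)\Delta)\ge\rho$ for every nonzero subgroup $\Delta\subseteq\mathbb Z^{n'}$. Then the set of $x\in\mathcal B$ for which $\mathbf M(x)\mathbb Z^{n'}$ has a nonzero vector shorter than $\varepsilon$ has measure at most $C(\varepsilon/\rho)^\sigma$. Here $C,\sigma>0$ depend only on $\mathcal B,n',D'$.}

The theorem is stated there for square matrices. It applies to $(\mathbf M^T\mathbf M)^{1/2}$, which gives the same lengths and covolumes, because the squared covolumes are polynomials of bounded degree.

Identify complex spaces with real ones. For $Q\ge1$, define
\[
\mathbf M_Q(\xi)\bv=\big(Q^{\kappa-1}\bE(\xi)\bv,\ Q^{-1}\bv\big).
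\]
Let $\Delta\subseteq\mathbb G^n$ be a subgroup of rank $k$ with real span $\mathcal R$. Let $r$ be the generic real dimension of $\bE(\xi)\mathcal R$, and put $\mathcal R'=\sqrt{-1}\,\mathcal R$. The spaces $\mathcal R+\mathcal R'$ and $\mathcal R\cap\mathcal R'$ are complex, and their real dimensions add up to $2k$. For generic $\xi$, the load hypothesis gives
\[
2r\ge\dim_{\mathbb R}\bE(\xi)(\mathcal R+\mathcal R')+\dim_{\mathbb R}\bE(\xi)(\mathcal R\cap\mathcal R')\ge2k/\kappa.
\]

Write $\mathbf M_Q(\xi)$ on a basis of $\Delta$. Choose $r$ generically independent rows of its upper part, and complete them by $k-r$ rows of its lower part. The resulting minor is $Q^{\kappa r-k}\ge1$ times a nonzero integer polynomial of bounded degree. The supremum of such a polynomial on a fixed ball is bounded below by a positive constant. The covolume is at least the absolute value of any $k\times k$ minor. So the hypothesis above holds with $\rho$ independent of $Q$ and $\Delta$.

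Take $0<\eta<1$ and $\varepsilon=Q^{-\eta}$, and let $Q$ run over the powers of $2$. By the Borel--Cantelli lemma, for almost every $\xi$ there is $Q_0$ such that $\|\mathbf M_Q(\xi)\bv\|\ge Q^{-\eta}$ for all such $Q\ge Q_0$ and all nonzero $\bv\in\mathbb G^n$. Given $\bv$, take the least such $Q$ with $Q^{1-\eta}\ge2\|\bv\|$. Then $\|\bE(\xi)\bv\|\ge\frac12Q^{1-\kappa-\eta}$ and $Q=O(\|\bv\|^{1/(1-\eta)})$. Letting $\eta\to0$ along a sequence proves the lemma.

\section*{Appendix B: Proof of Lemma~\ref{lem:phase2}}
The values of the elements of $\mathcal N_k$ lie in the kernel of $\bZ_k$, which generically has dimension $A-N$. Lemma~\ref{lem:load}(b) gives $\dim\mathcal N_k\le(A-N)p$.

Write the map as $\bH_k\bE$, where $\bE\bv=\sum_c\omega_c\bv_c(\bH_{\cT\setminus k},\Xi_c)$. Let $\cW\subseteq\mathcal N_k^N$ and $r=\rk(\bE|\cW)$. By Lemma~\ref{lem:load}(c), $\rk(\bH_k\bE|\cW)=\min\{N,r\}$. If $r\ge N$, the required inequality follows from $\dim\cW\le N(A-N)p$. Since $A-N\ge1$, it remains to show that $\dim\cW\le pr$ when $r<N$.

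For $0\le c\le N$, let $\cW_c$ consist of the elements of $\cW$ whose components after the $c$-th vanish. For $c\ge1$, let $\mathcal V_c$ be the projection of $\cW_c$ on the $c$-th component, and let $r_c$ be the generic dimension of its space of values. By Lemma~\ref{lem:load}(b),
\[
\dim\cW=\sum_c\dim\mathcal V_c\le p\sum_cr_c.
\]

Fix generic values of all the variables except $\omega_c$. The space $\bE\cW_{c-1}$ has dimension less than $N$ and depends on neither $\Xi_c$ nor $\omega_c$. Hence it meets $\ker\Xi_c$ only in $0$.

Choose $r_c$ elements of $\cW_c$ whose $c$-th components have independent values. These values lie in $\ker\Xi_c$, so they are independent modulo $\bE\cW_{c-1}$. They are also the limits, as $\omega_c\to\infty$, of the images of the chosen elements under $\bE/\omega_c$. Therefore
\[
\rk(\bE|\cW_c)\ge\rk(\bE|\cW_{c-1})+r_c.
\]
Summing over $c$ gives $r\ge\sum_cr_c$, as required.

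\section*{Appendix C: Proof of Lemma~\ref{lem:bl}}
This is an entropy form of the Brascamp--Lieb inequality for finite abelian groups \cite{christ}. We include a proof by the standard doubling argument, as used in \cite{gn}.

The maps $\pi_j$ induce homomorphisms from $\Gamma=B_s/B_{s-1}$ to $\pi_jB_s/\pi_jB_{s-1}$. For a $\Gamma$-valued random variable $X$, let
\[
\Psi(X)=\frac1K\sum_jH(\pi_jX)-\lambda_sH(X).
\]
By compactness, there is a minimizer $X$ of $\Psi$ with the largest entropy. Let $X'$ be an independent copy. We have
\begin{align*}
2H(X)&=H(X+X')+H(X|X+X'),\\
2H(\pi_jX)&\ge H(\pi_j(X+X'))+H(\pi_jX|X+X').
\end{align*}
So $2\Psi(X)$ is at least $\Psi(X+X')$ plus the average of $\Psi$ over the conditional laws of $X$ given $X+X'$. Hence $X+X'$ is also a minimizer, which forces $H(X+X')=H(X)$.

It follows that $X+X'$ is independent of $X'$. The law of $X$ is then invariant under translation by differences of its support points, so it is uniform on a coset of a subgroup $B/B_{s-1}$. Its value is $\Psi(X)=\Phi_{\lambda_s}(B)-\Phi_{\lambda_s}(B_{s-1})$. By the choice of $B_s$, the uniform law on $\Gamma$ therefore minimizes $\Psi$.

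Given $W^s$, the variable $W^{s-1}$ is uniform on a translate of $\Gamma$. Conditioning further on $Z$ cannot decrease $\Psi$. Averaging over $(W^s,Z)$ gives the lemma.

\begin{thebibliography}{99}
\bibitem{cao} Y.~Cao, M.~Tao, F.~Xu, and K.~Liu, ``Fundamental storage-latency tradeoff in cache-aided MIMO interference networks,'' \emph{IEEE Trans. Wireless Commun.}, 2017, arXiv:1609.01826.
\bibitem{mn} M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, 2014.
\bibitem{yma} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' \emph{IEEE Trans. Inf. Theory}, 2019.
\bibitem{mn2} M.~A. Maddah-Ali and U.~Niesen, ``Cache-aided interference channels,'' arXiv:1510.06121.
\bibitem{sts} A.~Sengupta, R.~Tandon, and O.~Simeone, ``Cache aided wireless networks: Tradeoffs between storage and latency,'' in \emph{Proc. CISS}, 2016.
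\bibitem{hnd} J.~Hachem, U.~Niesen, and S.~Diggavi, ``Degrees of freedom of cache-aided wireless interference networks,'' arXiv:1606.03175.
\bibitem{xu} F.~Xu, M.~Tao, and K.~Liu, ``Fundamental tradeoff between storage and latency in cache-aided wireless interference networks,'' arXiv:1605.00203.
\bibitem{girgis} A.~M. Girgis, O.~Ercetin, M.~Nafie, and T.~ElBatt, ``Coded caching and spatial multiplexing gains in MIMO interference networks,'' in \emph{Proc. IEEE WCNC}, 2019; and ``Fundamental limits of cache-aided MIMO wireless networks,'' \emph{IEEE Trans. Inf. Theory}, 2023.
\bibitem{pda} Y.~Huang, K.~Wan, M.~Cheng, J.~Wang, and G.~Caire, ``Placement delivery array for cache-aided MIMO systems,'' arXiv:2601.10422.
\bibitem{cj} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, 2008.
\bibitem{real} A.~S. Motahari, S.~Oveis-Gharan, M.~A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, 2014.
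\bibitem{nw} U.~Niesen and P.~Whiting, ``The degrees of freedom of compute-and-forward,'' \emph{IEEE Trans. Inf. Theory}, 2012.
\bibitem{sa} I.~Shomorony and A.~S. Avestimehr, ``Degrees of freedom of two-hop wireless networks: Everyone gets the entire cake,'' \emph{IEEE Trans. Inf. Theory}, 2014.
\bibitem{msr} V.~R. Cadambe, S.~A. Jafar, H.~Maleki, K.~Ramchandran, and C.~Suh, ``Asymptotic interference alignment for optimal repair of MDS codes in distributed storage,'' \emph{IEEE Trans. Inf. Theory}, 2013.
\bibitem{cheng} M.~Cheng, J.~Li, X.~Tang, and R.~Wei, ``Linear coded caching scheme for centralized networks,'' \emph{IEEE Trans. Inf. Theory}, 2021.
\bibitem{sun} H.~Sun, T.~Gou, and S.~A. Jafar, ``Degrees of freedom of MIMO X networks: Spatial scale invariance and one-sided decomposability,'' \emph{IEEE Trans. Inf. Theory}, 2013.
\bibitem{zw} M.~Zamanighomi and Z.~Wang, ``Multiple-antenna interference channels with real interference alignment and receive antenna joint processing,'' arXiv:1304.4567.
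\bibitem{km} D.~Y. Kleinbock and G.~A. Margulis, ``Flows on homogeneous spaces and Diophantine approximation on manifolds,'' \emph{Ann. of Math.}, vol.~148, pp.~339--360, 1998.
\bibitem{christ} M.~Christ, ``The optimal constants in H\"older--Brascamp--Lieb inequalities for discrete Abelian groups,'' preprint, 2013.
\bibitem{gn} Y.~Geng and C.~Nair, ``The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages,'' \emph{IEEE Trans. Inf. Theory}, 2014.
\end{thebibliography}

\end{document}
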